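\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\B{{\mathbb B}}
\def\e{{\varepsilon}}
\def\k{{\kappa}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{On average-free subsets of arbitrary sets of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{average-free sets, non-averaging sets, random dilations, convex position, geometry of numbers, random Cantor sets}

\begin{abstract}
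Given a set of $N$ integers, we ask how large a subset can be found
with no nontrivial solution of $x_1+\dots+x_m=mx_0$. For bounded $m$,
the interval is known to be the worst set up to a constant factor.
We determine the exact exponent of the problem whenever $m$ is a power
of $N$, and do the same for intervals and cyclic groups. The worst set
behaves like the cyclic group, and is worse than the interval by a
power of $m$. We also construct an infinite non-averaging sequence
with the optimal growth exponent $1/4$.
\end{abstract}

\maketitle

\section{\bf Introduction and preliminary results}

Let $m\ge 2$, $\T=\R/\Z$, $\Z_N=\Z/N\Z$. A subset $A$ of an abelian
group is \emph{$m$-average-free} if the equation
\begin{equation}\label{eq}
x_1+\dots+x_m=mx_0
\end{equation}
has no solution in $A$ other than $x_0=\dots=x_m$. The $x_i$ are
allowed to repeat. A shorter equation can be padded with copies of
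$x_0$, so the property becomes more restrictive as $m$ grows. Let
$s_m(S)$ be the largest size of an $m$-average-free subset of $S$, and put
$$
F(N,m)=s_m(\{1,\dots,N\}),\quad H(N,m)=s_m(\Z_N),\quad
G(N,m)=\min_{S\subset\Z,\ |S|=N}s_m(S).
$$

For bounded $m$ these quantities have a long history. (For general
linear equations, see Ruzsa \cite{Ru}.) Behrend's construction
\cite{Be} gives $F(N,m)\ge N\exp(-C_m\sqrt{\log N})$. Upper bounds of
the form $N\exp(-c(\log N)^c)$ were obtained by Schoen and Shkredov
\cite{SSh} for $m\ge5$, by Schoen and Sisask \cite{SSi} for $m=3$, and
by Kelley and Meka \cite{KM} for $m=2$. A theorem of Koml\'os, Sulyok
and Szemer\'edi \cite{KSS} shows that
\begin{equation}\label{kss}
G(N,m)\ge c(m)F(N,m).
\end{equation}
Thus, up to a factor depending on the equation, no set is worse than
the interval.

When the length of the averages grows with $N$, most of the literature
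concerns the problem of Erd\H os and Straus \cite{ES}. A set is
\emph{non-averaging} if none of its elements is the average of two or
more other distinct elements. Bosznay \cite{Bo} found non-averaging
subsets of $\{1,\dots,N\}$ of size $\gg N^{1/4}$. Building on a
structure theorem of Conlon, Fox and Pham \cite{CFP}, Pham and Zakharov
\cite{PZ} proved that the exponent $1/4$ is sharp. Abbott \cite{Ab}
took up the corresponding questions for arbitrary sets and for infinite
sequences. Alon and Ruzsa \cite{AR} showed that every set of $N$
integers has a non-averaging subset of size $\gg N^{1/6}$, and
Konyagin, Ruzsa and Schlag \cite{KRS} raised the exponent to $1/5$.
These results do not give the exponent of $F$, $G$ or $H$ when
$m=N^\theta$, nor do they tell how the factor in (\ref{kss}) must
depend on $m$.

Our aim is to find all three exponents for every $0<\theta<1$. We begin
with the constructions, which follow known lines and will turn out to
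be optimal. Throughout we write
$$
\k_d=\frac{d-1}{d+1}\qquad (d\ge1).
$$

\vskip 4pt\noindent{\it Example 1.} {\bf (Interval)}
This is the paraboloid construction of \cite{Bo}, \cite{PZ}. Let
$d\ge2$. To each $x\in\{0,\dots,q-1\}^{d-1}$ attach the integer
$$
1+\sum_{j=1}^{d-1}x_j(mq)^{j-1}+|x|^2(mq)^{d-1}\le d\,m^{d-1}q^{d+1}.
$$
When $m$ of these are added, the first $d-1$ digits in base $mq$
produce no carry. A solution of (\ref{eq}) therefore gives one among
the points $(x,|x|^2)$, and it is constant by strict convexity. Hence
\begin{equation}\label{lowF}
F(N,m)\gg_d (N/m^{d-1})^{\k_d}.
\end{equation}

\vskip 2pt\noindent{\it Example 2.} {\bf (Cyclic group)}
An $m$-average-free set of integers in $[1,N/m]$ remains so modulo
$N$. Thus (\ref{lowF}) gives
\begin{equation}\label{lowH}
H(N,m)\gg_d (N/m^{d})^{\k_d}.
\end{equation}

\vskip 2pt
For arbitrary sets we use random dilations, as in \cite{AR},
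\cite{KRS}. All that is needed is an orthogonality property of dilated
functions.

\begin{lemma}\label{second}
Let $\alpha,\beta$ be independent and uniform in $\T^d$. Let
$S\subset\Z$ be finite, let $C_a\subset\T^d$ be measurable for
$a\in S$, and put $\mu=\sum_{a\in S}\vol(C_a)$. Then the probability
that $a\alpha+\beta\notin C_a$ for all $a\in S$ is at most $1/\mu$.
\end{lemma}

\begin{proof}
The points $a\alpha+\beta$ are uniform and pairwise independent. So the
functions ${\bf 1}_{C_a}(a\alpha+\beta)-\vol(C_a)$ are orthogonal, and
their sum has variance at most $\mu$. Apply Chebyshev's inequality.
\end{proof}

\begin{proposition}\label{lowG}
For every $d\ge2$ we have $G(N,m)\gg_d(N/m^d)^{\k_d}$.
\end{proposition}

\begin{proof}
For $x\in\{0,\dots,q-1\}^{d-1}$ consider the region
$$
\big\{(y,t):\ y\in x+[0,\tfrac12]^{d-1},\ |y|^2\le t<|y|^2+\tfrac14\big\}.
$$
Choose at most one point from each region, and let $(y_0,t_0)$ be a
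chosen point. The affine function $(t-|y|^2)+|y-y_0|^2$ is less than
$1/4$ at $(y_0,t_0)$ and at least $1/4$ at the other chosen points. So
the chosen points are $m$-average-free in $\R^d$.

Now divide $y$ by $mq$ and $t$ by $dmq^2$. The regions then lie in
$[0,1/m)^d$, so that the chosen points are also $m$-average-free in
$\T^d$. Each region has volume $(2^{d+1}d\,m^dq^{d+1})^{-1}$. Let
$|S|=N\ge2^{d+2}d\,m^dq^{d+1}$. By Lemma \ref{second}, there are
$\alpha,\beta$ such that $\alpha S+\beta$ meets at least half of the
regions. Taking one element of $S$ for each of these regions gives
$s_m(S)\ge q^{d-1}/2$.
\end{proof}

The interval gains a factor $m$ inside the bracket because one of its
coordinates, the size of the integer, never wraps around. Every set of
integers has this coordinate. The main question is whether one can
always make use of it.

\section{\bf Main Results}

For $0<\theta<1$ define
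$$
\gamma(\theta)=\max_{d\ge1}\ \frac{d-1}{d+1}\,(1-d\theta),\qquad
\varphi(\theta)=\max_{d\ge1}\ \frac{d-1}{d+1}\,\big(1-(d-1)\theta\big).
$$
Both functions are convex, and hence continuous. We first consider
arbitrary sets.

\begin{theorem}\label{thG}
Let $0<\theta<1$ and $m=N^{\theta+o(1)}$. Then
$$
G(N,m)=N^{\gamma(\theta)+o(1)}.
$$
\end{theorem}

The proof also settles the case of cyclic groups.

\begin{corollary}\label{corH}
Under the same assumptions, $H(N,m)=N^{\gamma(\theta)+o(1)}$.
\end{corollary}

For the interval the exponent is different.

\begin{theorem}\label{thF}
Under the same assumptions, $F(N,m)=N^{\varphi(\theta)+o(1)}$.
\end{theorem}

\begin{remark}
(i) The optimal dimension passes from $d$ to $d+1$ at
$\theta=2/(d^2+3d)$ for $\gamma$, and at $\theta=2/(d^2+3d-2)$ for
$\varphi$. For instance,
$$
\gamma(\theta)=\begin{cases}0,& \frac12\le\theta<1,\\[2pt]
(1-2\theta)/3,&\frac15\le\theta\le\frac12,\\[2pt]
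(1-3\theta)/2,&\frac19\le\theta\le\frac15,\end{cases}
\qquad
\varphi(\theta)=\begin{cases}(1-\theta)/3,& \frac14\le\theta<1,\\[2pt]
(1-2\theta)/2,&\frac18\le\theta\le\frac14.\end{cases}
$$

(ii) Our upper bounds use solutions of (\ref{eq}) with repeated
terms. They are not statements about non-averaging sets, where the
terms must be distinct.
\end{remark}

The next corollary shows that the factor in (\ref{kss}) has to decay
with $m$, if the inequality is to hold for all $N$.

\begin{corollary}\label{corK}
We have $\gamma(\theta)<\varphi(\theta)$ for all $0<\theta<1$. For
every $\e>0$ there is $\theta>0$ such that, with
$m=\lceil N^\theta\rceil$ and $N$ large,
$$
G(N,m)\le m^{-1+\e}F(N,m).
$$
\end{corollary}

Indeed, if $d$ attains the maximum in $\gamma(\theta)$, then
$\varphi(\theta)\ge\gamma(\theta)+\k_d\theta$. Here $d\ge2$ when
$\theta<1/2$, and $\k_d\ge\gamma(\theta)\to1$ as $\theta\to0$. For
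$\theta\ge1/2$ we have $\gamma(\theta)=0<\varphi(\theta)$. We make no
claim about the limit of $G/F$ when $m$ is fixed and $N\to\infty$.

\vskip 4pt
Finally we turn to infinite sequences. A union of finite examples need
not be non-averaging, since an average can mix elements of very
different sizes. Nevertheless nothing is lost in the exponent.

\begin{theorem}\label{thI}
There is a non-averaging set $A$ of positive integers such that, for
all large $x$,
$$
|A\cap[1,x]|\gg x^{1/4}(\log x)^{-2/3}.
$$
\end{theorem}

By \cite{PZ}, every non-averaging set satisfies
$|A\cap[1,x]|\le x^{1/4+o(1)}$, so the exponent is best possible.

\begin{remark}
The general scheme of our upper bounds is that of Pham and Zakharov
\cite{PZ}. One lifts the set to a lattice, shows that it is nearly in
convex position, passes to a cap, and follows the changes of
dimension. In place of the structure theorem of \cite{CFP} we use the
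elementary Lemma \ref{lift}, which is in the spirit of the results of
Tao and Vu \cite{TV2} on iterated sumsets. For Theorem \ref{thG} the
additional ingredient is a random Cantor set of very small dimension.
Such sets are standard in harmonic analysis, see e.g.\ \cite{LP}. Here
the size coordinate takes so few distinct values at each scale that
convexity can be used in one dimension less.
\end{remark}

Section \ref{aux} contains the geometric lemmas and the iteration
common to both upper bounds. The remaining sections give the proofs of
the results stated above.

\section{\bf Auxiliary Results}\label{aux}

We write $\B$ for the closed Euclidean unit ball of the space at hand.

\begin{lemma}\label{count}
Let $\Lambda\subset\R^r$ be a lattice of covolume $1/V$, let $D$ be a
symmetric convex body, and put $n(t)=|tD\cap\Lambda|$. The following
hold, with constants depending only on $r$.

{\rm (a)} $n(t)\gg t^r\vol(D)V$ for $t>0$. The two sides are
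comparable if $tD\cap\Lambda$ spans $\R^r$.

{\rm (b)} $n(\lambda t)\ll\lambda^rn(t)$ for $\lambda\ge1$.

{\rm (c)} $n(t)\ll t^r\vol(D)V+t^{r-1}n(1)$ for $t\ge1$.
\end{lemma}

\begin{proof}
Let $\lambda_1\le\dots\le\lambda_r$ be the successive minima of $D$. It
is classical (see \cite{BHW} and \cite[Chapter 3]{TV}) that
$$
n(t)\asymp\prod_{j=1}^r(1+t/\lambda_j),\qquad
\prod_{j=1}^r\lambda_j^{-1}\asymp\vol(D)V.
$$
This gives (a), (b), and also (c) when $t\ge\lambda_r$. If
$1\le t<\lambda_r$, the last factor of the first product is at most
$2$, and so $n(t)\ll t^{r-1}n(1)$.
\end{proof}

A \emph{$\rho$-plate} in $\R^d$ is a set
$\{x:|x|\le3\rho,\ |\langle x,\nu\rangle|\le3\rho^2\}$ with $|\nu|=1$.
Its volume is $O_d(\rho^{d+1})$. The next lemma is Dudley's argument
\cite{Du}.

\begin{lemma}\label{cap}
Let $K\subset\R^d$ be a nonempty compact convex set lying in a ball of
radius $\lambda\ge1$, and let $0<\rho<1$. The set of points within
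$\rho^2$ of $\partial K$ can be split into
$O_d((\lambda/\rho)^{d-1})$ parts, each of which has its difference
set inside a $\rho$-plate.
\end{lemma}

\begin{proof}
To each such point $y$ attach $x\in\partial K$ with $|y-x|\le\rho^2$,
and a unit outer normal $\nu$ at $x$. Then $x+\nu$ lies on
$\partial(K+\B)$. This boundary is the image of a sphere of radius
$\lambda+1$ under the nearest point map, which is $1$-Lipschitz. So it
splits into $O_d((\lambda/\rho)^{d-1})$ sets of diameter at most
$\rho$. Group the points $y$ accordingly.

By convexity, $\langle x-x',\nu\rangle\ge0\ge\langle x-x',\nu'\rangle$.
For two points of one group we therefore have
$|x-x'|^2+|\nu-\nu'|^2\le\rho^2$, and
$$
0\le\langle x-x',\nu\rangle\le\langle x-x',\nu-\nu'\rangle\le\rho^2/2.
$$
The plate defined by any one normal of the group has the required
property.
\end{proof}

We pass to the lifting of an average-free set. A set is
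\emph{dissociated} if its subset sums are distinct. Maximal dissociated
subsets are used as in Chang \cite{Ch}, and the rounding in
(\ref{babai}) is Babai's \cite{Ba}.

\begin{lemma}\label{lift}
Let $A$ be a finite $m$-average-free subset of a torsion-free abelian
group $\Gamma$, with $|A|\ge2$. Let $a_0\in A$, let $v_1,\dots,v_k$ be
a maximal dissociated subset of $A-a_0$, and let $J\ge k$. There is a
proper subspace $U\subset\R^k$, spanned by integer vectors of norm at
most $kJ$, with the following properties. Let $P$ be the orthogonal
projection onto $U^\perp$, let $\Lambda=P\Z^k$, and let $u_i=Pe_i$ be
the images of the standard basis vectors.

{\rm (i)} There is a homomorphism $\pi:\Lambda\to\Gamma$ with
$\pi(u_i)=v_i$, which vanishes at no nonzero point of
$\Lambda\cap J\B$.

{\rm (ii)} There is a set $Y\subset\Lambda\cap\sqrt k\,\B$, containing
$0,u_1,\dots,u_k$, which $a_0+\pi$ maps bijectively onto $A$.

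{\rm (iii)} Every point of $Y$ is within $32k^3J/m$ of the boundary of
$\conv Y$ in $U^\perp$.
\end{lemma}

\begin{proof}
Let $\mathcal R=\{z\in\Z^k:\sum z_iv_i=0\}$. For as long as possible,
choose $w_1,w_2,\ldots\in\mathcal R$ so that the distance from $w_j$ to
the span of its predecessors lies in $(0,J]$. Let $U$ be the span of
all the $w_j$. Rounding one Gram--Schmidt coordinate at a time gives
\begin{equation}\label{babai}
\dist\Big(x,\sum_j\Z w_j\Big)\le\tfrac12\sqrt k\,J\qquad(x\in U).
\end{equation}
The same rounding lets us reduce each $w_j$ modulo its predecessors, so
that $|w_j|\le kJ$.

Since $U$ is rational, $\Lambda$ is a lattice in $U^\perp$. Since
$\Gamma$ is torsion-free, $U\cap\Z^k\subset\mathcal R$. Hence
$\pi(Pz)=\sum z_iv_i$ is well defined, and $U\ne\R^k$ because
$v_1\ne0$. Every $z\in\mathcal R\setminus U$ has $|Pz|>J$, for
otherwise the selection could continue. This proves (i).

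By maximality, each $a\in A$ can be written as $a_0+\sum\e_iv_i$ with
$\e\in\{0,\pm1\}^k$. Fix one such $\e$ for each $a$, taking $0$ for
$a_0$ and $e_i$ for $a_0+v_i$. The points $P\e$ form the set $Y$ of
(ii).

Assertion (iii) is trivial if $m<16k^2J$, so assume $m\ge16k^2J$. Put
$$
Q=\lceil3\sqrt k\,J\rceil\le4kJ,\qquad m'=m-2kQ\ge m/2,\qquad
c=\frac1{2k}\sum_iu_i .
$$
Suppose that $y\in Y$ is farther than $32k^3J/m$ from the boundary.
As $|y-c|\le2\sqrt k$, the point $y^*=y+(2kQ/m')(y-c)$ lies in
$\conv Y$, and $m'y^*=my-Q\sum u_i$. By Carath\'eodory's theorem, $y^*$
is a convex combination of at most $k+1$ points $y_j\in Y$. Rounding
the weights, we find integers $m_j\ge0$ with sum $m'$ such that
$$
f:=my-Q\sum_iu_i-\sum_jm_jy_j\in\Lambda,\qquad |f|\le(k+1)\sqrt k .
$$
By (\ref{babai}), $f=\sum z_iu_i$ for some $z\in\Z^k$ with
$|z|\le|f|+\frac12\sqrt k\,J<Q$. Therefore
$$
my=\sum_jm_jy_j+\sum_i(Q+z_i)u_i+\Big(kQ-\sum_iz_i\Big)\cdot0 .
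$$
The right side is a sum of exactly $m$ points of $Y$, in which both
$0$ and $u_1$ occur. Applying $a_0+\pi$ gives a nonconstant solution of
(\ref{eq}) in $A$, a contradiction.
\end{proof}

We now fix the parameters for the upper bounds. By monotonicity in $m$
and continuity of $\gamma$ and $\varphi$, it suffices to treat
$m=\lceil N^\theta\rceil$. Put
$$
R=\lceil2/\theta\rceil+1,\qquad 0<\eta\le\frac{\theta}{R+6},\qquad
\rho=N^{-\eta},\qquad J=N^{\theta-3\eta}.
$$
The number $\eta$ is fixed, and tends to $0$ only at the very end. Note
that
\begin{equation}\label{param}
J\ge N^{0.7\theta},\qquad J\rho^{R+1}\ge1,\qquad J/m\le\rho^3,\qquad
1/N\le\rho^3 .
\end{equation}
Our sets will lie in $[0,X]$, where $N\le X\le N^{O_\eta(1)}$. Let
$L=\lceil3\log_2X\rceil$. Counting subset sums shows that a dissociated
set of integers in $[-X,X]$ has at most $L$ elements. We take $N$
large, and write $x\lesssim y$ for $x\le C(\log N)^Cy$, where $C$
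depends only on $\theta$ and $\eta$.

\begin{definition}
A \emph{model} of a set of integers $A\subset[0,X]$ consists of data
$(U,\Lambda,u_i,Y)$ produced by Lemma \ref{lift} with $k\le L$, and an
affine map $\ell:\Lambda\to\Z$. We require that $\ell$ maps $Y$
bijectively onto $A$, and that its linear part $\ell_0$ vanishes at no
nonzero point of $\Lambda\cap J\B$. We denote by $r$ the rank of
$\Lambda$ and by $1/V$ its covolume, and we extend $\ell$ to $U^\perp$.
\end{definition}

\begin{lemma}\label{model}
{\rm (a)} Every $m$-average-free $A\subset[0,X]$ with $|A|\ge2$ has a
model.

{\rm (b)} In any model, $r=O_{\theta,\eta}(1)$, the points of $Y$ are
at distance $\lesssim\rho^3$ from the boundary of $\conv Y$, and
\begin{equation}\label{basic}
|A|\le|\Lambda\cap2\sqrt L\,\B|\lesssim V\lesssim J^{1-r}\diam A,\qquad
\diam A\lesssim|\nabla\ell|\lesssim\diam A .
\end{equation}

{\rm (c)} Take a model of an $m$-average-free set. Let $Y_1\subset Y$,
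$|Y_1|\ge2$, and suppose that $Y_1-Y_1\subset D$ for a symmetric convex
body $D\subset4\rho\B$. Then $\ell(Y_1)$ has a model whose parameters
$r',V'$ satisfy
\begin{equation}\label{compare}
t^{r'}V'\lesssim|tD\cap\Lambda|\qquad(1\le t\le J).
\end{equation}
\end{lemma}

\begin{proof}
For (a), apply Lemma \ref{lift} in $\Z$ and take $\ell=a_0+\pi$. For
the rest we use the following observation. Since $x=Px$ on $U^\perp$,
\begin{equation}\label{frame}
\hbox{every $x\in U^\perp$ equals $\textstyle\sum t_iu_i$ with
$\textstyle\sum|t_i|\le\sqrt L\,|x|$.}
\end{equation}

(b) The vectors $u_i$ have norm at most $1$. Choose $r$ independent
ones. Their combinations with integer coefficients in $[0,J/r]$ have
distinct images under $\ell_0$, and these images lie in $[-JX,JX]$.
Thus $(J/L)^r\le2JX+1$, and $r$ is bounded. The claim about the
boundary follows from Lemma \ref{lift}(iii) and (\ref{param}).

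Each $\ell_0(u_i)$ is a difference of elements of $A$, so
$|\nabla\ell|\le\sqrt L\diam A$ by (\ref{frame}). Conversely,
$\diam A\le2\sqrt L\,|\nabla\ell|$. By Lemma \ref{count}(a),
$|\Lambda\cap t\B|\asymp t^rV$ for $t\ge1$. Finally, $\ell_0$ is
injective on $\Lambda\cap\frac J2\B$, whence
$J^rV\ll1+J|\nabla\ell|$.

(c) The set $Y_1$ is $m$-average-free in $\Lambda$. Fix $y_0\in Y_1$.
If $Y_1-y_0$ had a dissociated subset of size $L+1$, its nontrivial
combinations with coefficients $0,\pm1$ would be nonzero points of
$\Lambda\cap J\B$. Its image under $\ell_0$ would then be dissociated,
which is impossible. So Lemma \ref{lift} applies to
$Y_1\subset\Lambda$ with $k\le L$, and gives a map
$\pi':\Lambda'\to\Lambda$.

By (\ref{frame}), $\pi'$ maps $\Lambda'\cap t\B$ into
$t\sqrt L\,D\subset t\B$. Hence $\ell'=\ell(y_0+\pi'(\cdot))$ defines a
model. For $t\le J$ the map $\pi'$ is injective on
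$\Lambda'\cap\frac t2\B$. Now (\ref{compare}) follows from Lemma
\ref{count}(a),(b).
\end{proof}

The last lemma contains the bookkeeping for the iteration.

\begin{lemma}\label{iter}
Let $b\ge1$. Consider a collection of states, each carrying an integer
$d\ge1$ and positive numbers $n,W$ with
\begin{equation}\label{range}
1\lesssim W\lesssim NJ^{1-d}.
\end{equation}
By {\rm(\ref{param})}, this forces $d\le R$. Suppose that every state
with $n\ge\rho^{-R-1}$ has a successor $(d',n',W')$ satisfying
\begin{equation}\label{step}
n'\gtrsim\rho^{d-1}n/b,\qquad
t^{d'}W'\lesssim(\rho^{d+1}t^d+t^{d-1})W\quad(t=1,J).
\end{equation}
Then every state satisfies
$$
n\lesssim b^{3/\eta}\rho^{-3R^2}\,\psi(d,W),\qquad\hbox{where}\quad
\psi(d,W)=\max_{s\ge d}\,(WJ^{d-s})^{\k_s}.
$$
\end{lemma}

\begin{proof}
Replacing $W$ by $\max(W,1)$ changes only the implied constants. So
assume $W\ge1$, and hence $\psi\ge1$. Since $J\rho^{d+1}\ge1$,
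condition (\ref{step}) gives
\begin{equation}\label{two}
W'\lesssim W,\qquad J^{d'}W'\lesssim\rho^{d+1}J^dW .
\end{equation}
Start from a given state, and follow successors until
$n<\rho^{-R-1}$. The quantity $J^dW$ lies in $[1,N^3]$, and each step
multiplies it by at most $\rho$. So the process stops after at most
$3/\eta$ steps.

A step with $d'>d$ multiplies $W$ by a factor $\lesssim J^{d-d'}$, and
every other step multiplies it by a factor $\lesssim1$. As
$1\le W\lesssim N$, the increases of $d$ add up to at most $R$.
Therefore at most $2R$ steps have $d'<d$.

If $d'\ge d$, then $(d+1)\k_s\ge d-1$ for all $s\ge d'$. The second
inequality of (\ref{two}) then gives
$\psi(d',W')\lesssim\rho^{d-1}\psi(d,W)$. Thus
$$
n/\psi(d,W)\lesssim b\,n'/\psi(d',W').
$$
If $d'<d$, we claim that $\psi(d',W')\lesssim\psi(d,W)$. For the terms
with $s\ge d$ this is clear from $W'\lesssim W$. The terms with $s<d$
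are $\lesssim W^{\k_s}\le W^{\k_d}$. In this case, therefore,
$$
n/\psi(d,W)\lesssim b\rho^{-R}\,n'/\psi(d',W').
$$
Multiplying these inequalities, we find that the initial state has
$n/\psi\lesssim b^{3/\eta}\rho^{-2R^2-R-1}$.
\end{proof}

\section{\bf Proof of Theorem \ref{thG}}

The lower bound is Proposition \ref{lowG}. For the upper bound, put
$$
h=\lceil\eta^{-2}\rceil,\quad b=\lceil N^{1/h}\rceil,\quad M=2bN,\quad
X=M^h,\quad T=\lceil(\log N)^4\rceil .
$$
Then $N\le b^h\ll N$, $b\le\rho^{-1/2}$ and $b^{3/\eta}\ll N^{3\eta}$.

A \emph{node of level $i$}, where $0\le i\le h$, is a word of length
$i$ in the letters $0,\dots,b-1$. For each nonempty word $v$, with last
letter $j$, choose an integer $\xi_v$ uniformly in $[2jN,(2j+1)N)$.
These choices are independent. For $v$ of level $i$, with prefixes
$v_1,\dots,v_i$, put
$$
x_v=\sum_{l=1}^i\xi_{v_l}M^{h-l},\qquad I_v=[x_v,\,x_v+M^{h-i}).
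$$
The intervals of the children of $v$ lie in $I_v$, and the gaps between
them are at least $M^{h-i}/(2b)$. Let $S$ be the set of the $b^h$
integers $x_v$ with $v$ of level $h$. A \emph{cell of level $i$} is an
interval $[zM^{h-i},(z+1)M^{h-i})$ with $z\in\Z$.

\begin{lemma}\label{host}
With probability $1-o(1)$, the following holds for every model of every
subset of $[0,X]$. Let $\Sigma=\ell(\Lambda\cap\sqrt L\,\B)$, and let
$v$ be a node of level $i$. If $\Sigma\cap S$ meets $I_w$ for at least
$T$ children $w$ of $v$, then for each $i<i'\le h$ the set $\Sigma$
meets more than $N^{i'-i}$ cells of level $i'$.
\end{lemma}

\begin{proof}
The set $\Sigma$ is determined by $k\le L$, by the integers
$\ell(0),\ell(u_1),\dots,\ell(u_k)\in[0,X]$, and by at most $k$ integer
vectors of norm at most $kJ$ spanning $U$. So $\Sigma$ belongs to a
fixed family of $\exp(O(\log^3N))$ sets.

Fix $\Sigma,v,i'$ such that $\Sigma$ meets at most $N^{i'-i}$ cells of
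level $i'$, and condition on $x_v$. For a child $w$ of $v$, let $E_w$
be the event that $I_{v'}$ meets $\Sigma$ for some word $v'$ of level
$i'$ beginning with $w$. These events are independent. The digits of a
cell in base $M$ determine the only word $v'$ for which it can equal
$I_{v'}$. So a given cell is the interval of a descendant of $v$ with
probability at most $N^{i-i'}$. It follows that
$\sum_w{\mathbb P}(E_w)\le1$, and the probability that at least $T$ of
the $E_w$ occur is at most $1/T!$. A union bound over $\Sigma$, $v$ and
$i'$ completes the proof.
\end{proof}

Fix $S$ with this property. Call a nonempty set $A\subset S\cap I_v$
\emph{spread in $v$} if $v$ has level less than $h$ and no child of $v$
contains more than $|A|/T$ of its points. Any $A\subset S\cap I_w$ with
$|A|>T^h$ has a subset of size at least $|A|/T^h$ that is spread in $w$
or in a descendant of $w$. To see this, pass repeatedly to a child
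holding more than a fraction $1/T$ of the current set. The process
cannot reach level $h$, where only one point remains.

A \emph{state} is an $m$-average-free set $A$, spread in a node $v$,
together with a model of $A$. If $v$ has level $i$, put
$$
n=|A|,\qquad d=r-1,\qquad W=VN^{i-h}.
$$
We verify the hypotheses of Lemma \ref{iter}.

\vskip 4pt\noindent{\it Step 1: the range of $W$.}
The set $A\subset\Sigma$ meets at least $T$ children of $v$. Lemma
\ref{host} with $i'=h$ gives $|\Sigma|>N^{h-i}$, while
$|\Sigma|\lesssim V$ by (\ref{basic}). Also $\diam A\le M^{h-i}$. Using
(\ref{basic}) again, we get
\begin{equation}\label{rangeG}
1\lesssim W\lesssim J^{-d}(M/N)^{h-i}\lesssim NJ^{-d}.
\end{equation}

\vskip 2pt\noindent{\it Step 2: a section of the convex hull.}
Let $K=\conv Y$ and $g=|\nabla\ell|$. Since $A$ meets several children
of $v$, (\ref{basic}) gives $M^{h-i}/b\lesssim g\lesssim M^{h-i}$. The
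leftmost and rightmost children met by $A$ together contain at most
half of $A$. So some other child $w$ contains at least $n/(2b)$ points
of $A$. Let $Y_w\subset Y$ be their lifts, and let $\Pi$ be a level
hyperplane of $\ell$ through a point of $Y_w$.

All points of $Y_w$ are within $M^{h-i-1}/g\lesssim1/N$ of $\Pi$. The
two extreme children provide points $p_+,p_-\in Y$ on opposite sides of
$\Pi$, each at distance $\gtrsim1/b$ from it.

Let $y\in Y_w$, and let $\bar y$ be its orthogonal projection on $\Pi$.
The segment from $y$ to one of $p_\pm$ meets $\Pi$ at distance
$\lesssim b/N$ from $y$. Hence $\dist(\bar y,K\cap\Pi)\le\rho^2$.

On the other hand, $K\cap\Pi$ cannot contain the ball of $\Pi$ with
centre $\bar y$ and radius $\rho^2$. For suppose that it does. Any
vector $x$ can be written as $\mu(p-\bar y)+x'$, where
$p\in\{p_+,p_-\}$, the vector $x'$ is parallel to $\Pi$, and
$$
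0\le\mu\lesssim b|x|,\qquad |x'|\lesssim b|x| .
$$
By convexity, $\bar y+x\in K$ as soon as $\mu\le1/2$ and
$|x'|\le\rho^2/2$. Thus $K$ contains a ball about $\bar y$ of radius
$\gtrsim\rho^2/b\ge\rho^{5/2}$. This is impossible, because
$|y-\bar y|\lesssim\rho^3$ and $y$ is at distance $\lesssim\rho^3$ from
$\partial K$.

If $r=1$, the ball in question is the single point
$\Pi\subset K$. So we must have $d=r-1\ge1$. Moreover, every $\bar y$
is within $\rho^2$ of the boundary of $K\cap\Pi$ in $\Pi$.

\vskip 4pt\noindent{\it Step 3: the successor.}
Suppose now that $n\ge\rho^{-R-1}$. Apply Lemma \ref{cap} in the
$d$-dimensional space $\Pi$. It gives a subset of $Y_w$, of size
$\gtrsim\rho^{d-1}n/b$, whose projections have all their differences in
a $\rho$-plate $D_0$ of $\ker\ell_0$. As $d\le R$, this size exceeds
$T^h$. So there is a further subset $Y_1$, with
$$
n':=|Y_1|\gtrsim\rho^{d-1}n/b,
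$$
such that $\ell(Y_1)$ is spread in a node $v'$ of some level $i'>i$.

Let $D$ be the set of vectors $x$ whose projection on $\ker\ell_0$ lies
in $D_0$ and which satisfy $|\ell_0(x)|\le M^{h-i'}$. Then
$Y_1-Y_1\subset D\subset4\rho\B$, and
\begin{equation}\label{volD}
\vol(D)\ll\rho^{d+1}M^{h-i'}/g\lesssim\rho^{d+1}\,bM^{i-i'}
\le\rho^{d+1}N^{i-i'}.
\end{equation}

The body $D$ may be too thin for its volume to control the number of
its lattice points. Here we use Lemma \ref{host} a second time. The set
$\Sigma$ meets more than $N^{i'-i}$ cells of level $i'$. Taking every
fourth of these cells, we find at least $N^{i'-i}/4$ points of
$\Lambda\cap\sqrt L\,\B$ at which the values of $\ell$ differ pairwise
by more than $2M^{h-i'}$. The translates of $D\cap\Lambda$ by these
points are disjoint and lie in $2\sqrt L\,\B$. By (\ref{basic}),
\begin{equation}\label{ptsD}
|D\cap\Lambda|\lesssim VN^{i-i'}.
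\end{equation}

Give $\ell(Y_1)$ the model provided by Lemma \ref{model}(c). From
(\ref{compare}), Lemma \ref{count}(c), (\ref{volD}) and (\ref{ptsD}) we
obtain
$$
t^{r'}V'\lesssim(\rho^{d+1}t^r+t^{r-1})\,VN^{i-i'}\qquad(1\le t\le J).
$$
Multiplying by $N^{i'-h}/t$ gives the second inequality of
(\ref{step}).

\vskip 4pt\noindent{\it Step 4: conclusion.}
By Lemma \ref{iter} and (\ref{rangeG}), every state satisfies
$$
n\lesssim b^{3/\eta}\rho^{-3R^2}\max_{s\ge1}\,(NJ^{-s})^{\k_s}
\ll N^{\gamma(\theta-3\eta)+3(R^2+1)\eta}.
$$
An $m$-average-free set $A\subset S$ either has at most $T^h$ elements,
or contains a spread subset of size at least $|A|/T^h$. By Lemma
\ref{model}(a), that subset gives a state. Hence
\begin{equation}\label{final}
s_m(S)\lesssim N^{\gamma(\theta-3\eta)+3(R^2+1)\eta}.
\end{equation}
Since $|S|\ge N$, the same bound holds for $G(N,m)$. The number $R$
depends only on $\theta$, so letting $\eta\to0$ proves the theorem.

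\section{\bf Proof of Corollary \ref{corH}}

The lower bound is (\ref{lowH}). For the upper bound, let
$A\subset\Z_N$ be nonempty and $m$-average-free, and let $S$ be the
random set of the previous section. Each digit $\xi_v$ of level $h$ is
uniform on $N$ consecutive integers. So the $b^h\ge N$ points of $S$
are independent and uniform modulo $N$, and each residue occurs with
probability at least $1-1/e$. It follows that, with probability at
least $1/4$, the set $S$ meets at least half of the residue classes in
$A$.

For large $N$ we can therefore choose $S$ which has this property and
also satisfies Lemma \ref{host}. Select one point of $S$ in each class
of $A$ that it meets. The selected integers are $m$-average-free, so
$|A|\le2s_m(S)$. Now apply (\ref{final}) and let $\eta\to0$.

\section{\bf Proof of Theorem \ref{thF}}

The lower bound is (\ref{lowF}). For the upper bound take $X=N$. A
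state is now an $m$-average-free set $A\subset[1,N]$ with a model, and
we put
$$
n=|A|,\qquad d=r,\qquad W=V.
$$
Condition (\ref{range}) follows from (\ref{basic}).

Let $n\ge\rho^{-R-1}$. By Lemma \ref{model}(b) and Lemma \ref{cap},
there is $Y_1\subset Y$ with $|Y_1|\gtrsim\rho^{d-1}n$, whose
differences lie in a $\rho$-plate $D$. In particular $|Y_1|\ge2$. We
have $\vol(D)\ll\rho^{d+1}$, and $|D\cap\Lambda|\lesssim V$ by
(\ref{basic}). Thus Lemma \ref{model}(c) and Lemma \ref{count}(c) give
(\ref{step}) with $b=1$. By Lemma \ref{iter},
$$
|A|\lesssim\rho^{-3R^2}\max_{s\ge1}\,(NJ^{1-s})^{\k_s}
=N^{\varphi(\theta-3\eta)+3R^2\eta}.
$$
Letting $\eta\to0$ completes the proof.

\section{\bf Proof of Theorem \ref{thI}}

We use one random dilation for all scales at once. Let $\alpha,\beta$
be independent and uniform in $\T$, and let $\phi(a)\in[0,1)$ be the
fractional part of $a\alpha+\beta$. For $x\ge2$ put
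$f(x)=x^{-1/4}(\log x)^{-1/2}$. Then
$$
f''(x)\ge\tfrac5{16}\,x^{-9/4}(\log x)^{-1/2}.
$$

For large $j$, let $k_j=\lfloor2^{j/4}j^{-2/3}\rfloor$. Divide
$[2^j,2^{j+1})$ into $2k_j+1$ equal intervals, of length
$\Delta_j\asymp2^{3j/4}j^{2/3}$. Keep the $k_j$ intervals in even
position, and put
$$
\delta_j=c\,\Delta_j^2\,2^{-9j/4}j^{-1/2}.
$$
Here $c>0$ is so small that $\delta_j\le\frac12\Delta_j^2f''(x)$ for
$x\in[2^j,2^{j+1}]$. Call a kept interval \emph{good} if it contains an
integer $a$ with
\begin{equation}\label{good}
f(a)\le\phi(a)<f(a)+\delta_j .
\end{equation}

By Lemma \ref{second}, a kept interval fails to be good with
probability $\ll(\Delta_j\delta_j)^{-1}\ll j^{-3/2}$. By Markov's
inequality, the probability that more than half of the $k_j$ intervals
fail is also $\ll j^{-3/2}$. The Borel--Cantelli lemma then gives
$\alpha,\beta$ and $j_0$ such that at least $k_j/2$ intervals are good
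for every $j\ge j_0$.

Form $A$ by taking one integer satisfying (\ref{good}) from each good
interval with $j\ge j_0$. Then
$|A\cap[1,x]|\gg x^{1/4}(\log x)^{-2/3}$ for large $x$. Since
$\delta_j\ll f(2^j)$, after increasing $j_0$ we also have
\begin{equation}\label{small}
\sum_{a\in A}\phi(a)\le C\sum_{j\ge j_0}j^{-7/6}<1 .
\end{equation}

Let $a_0\in A\cap[2^j,2^{j+1})$. Every other $a\in A$ satisfies
$|a-a_0|\ge\Delta_j$, and the interval $[a_0-\Delta_j,a_0+\Delta_j]$
lies in $[2^j,2^{j+1}]$. By convexity of $f$ and the choice of
$\delta_j$,
$$
f(a)-f(a_0)-f'(a_0)(a-a_0)\ge\delta_j .
$$
Together with (\ref{good}), this gives
\begin{equation}\label{strict}
\phi(a)-\phi(a_0)>f'(a_0)(a-a_0).
\end{equation}

Suppose that $a_0$ is the average of distinct elements
$a_1,\dots,a_n$ of $A\setminus\{a_0\}$. Then $\sum_i(a_i-a_0)=0$, so
$\sum_i(\phi(a_i)-\phi(a_0))$ is an integer. It is positive by
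(\ref{strict}) and less than $1$ by (\ref{small}). This contradiction
shows that $A$ is non-averaging.

\begin{thebibliography}{99}
\bibitem{Ab} Abbott H. L. (1980) {\sl Extremal problems on non-averaging and non-dividing sets}, Pacific J. Math. {\bf 91}, 1--12.
\bibitem{AR} Alon N., Ruzsa I. Z. (1999) {\sl Non-averaging subsets and non-vanishing transversals}, J. Combin. Theory Ser. A {\bf 86}, 1--13.
\bibitem{Ba} Babai L. (1986) {\sl On Lov\'asz' lattice reduction and the nearest lattice point problem}, Combinatorica {\bf 6}, 1--13.
\bibitem{Be} Behrend F. A. (1946) {\sl On sets of integers which contain no three terms in arithmetical progression}, Proc. Nat. Acad. Sci. USA {\bf 32}, 331--332.
\bibitem{BHW} Betke U., Henk M., Wills J. M. (1993) {\sl Successive-minima-type inequalities}, Discrete Comput. Geom. {\bf 9}, 165--175.
\bibitem{Bo} Bosznay \'A. P. (1989) {\sl On the lower estimation of non-averaging sets}, Acta Math. Hungar. {\bf 53}, 155--157.
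\bibitem{Ch} Chang M.-C. (2002) {\sl A polynomial bound in Freiman's theorem}, Duke Math. J. {\bf 113}, 399--419.
\bibitem{CFP} Conlon D., Fox J., Pham H. T. (2023) {\sl Homogeneous structures in subset sums and non-averaging sets}, arXiv:2311.01416.
\bibitem{Du} Dudley R. M. (1974) {\sl Metric entropy of some classes of sets with differentiable boundaries}, J. Approx. Theory {\bf 10}, 227--236.
\bibitem{ES} Erd\H os P., Straus E. G. (1970) {\sl Nonaveraging sets II}, Combinatorial Theory and its Applications II, North-Holland, 405--411.
\bibitem{KM} Kelley Z., Meka R. (2023) {\sl Strong bounds for 3-progressions}, Proc. 64th IEEE Symposium on Foundations of Computer Science, 933--973.
\bibitem{KSS} Koml\'os J., Sulyok M., Szemer\'edi E. (1975) {\sl Linear problems in combinatorial number theory}, Acta Math. Acad. Sci. Hungar. {\bf 26}, 113--121.
\bibitem{KRS} Konyagin S. V., Ruzsa I. Z., Schlag W. (2000) {\sl On uniformly distributed dilates of finite integer sequences}, J. Number Theory {\bf 82}, 165--187.
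\bibitem{LP} {\L}aba I., Pramanik M. (2009) {\sl Arithmetic progressions in sets of fractional dimension}, Geom. Funct. Anal. {\bf 19}, 429--456.
\bibitem{PZ} Pham H. T., Zakharov D. (2024) {\sl Sharp bound for the Erd\H os--Straus non-averaging set problem}, arXiv:2410.14624.
\bibitem{Ru} Ruzsa I. Z. (1993, 1995) {\sl Solving a linear equation in a set of integers I, II}, Acta Arith. {\bf 65}, 259--282, and {\bf 72}, 385--397.
\bibitem{SSh} Schoen T., Shkredov I. D. (2014) {\sl Roth's theorem in many variables}, Israel J. Math. {\bf 199}, 287--308.
\bibitem{SSi} Schoen T., Sisask O. (2016) {\sl Roth's theorem for four variables and additive structures in sums of sparse sets}, Forum Math. Sigma {\bf 4}, e5.
\bibitem{TV} Tao T., Vu V. (2006) {\sl Additive Combinatorics}, Cambridge Univ. Press.
\bibitem{TV2} Tao T., Vu V. (2008) {\sl John-type theorems for generalized arithmetic progressions and iterated sumsets}, Adv. Math. {\bf 219}, 428--449.
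\end{thebibliography}

\end{document}
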